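\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Structure Theorem for Bound Entangled States\\ of Rank $m+n-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Foreword}

Entangled two-qutrit states of rank four with positive partial transpose (PPT) are completely understood. Skowronek \cite{Sk} and, independently, Chen and {\DJ}okovi\'c \cite{CD11} proved that they are local transforms of the projections that come from orthogonal Unextendible Product Bases (UPBs). The numerical searches of Leinaas, Myrheim and Sollid \cite{LMS} suggest that in an $m\times n$ system the role of the number four is taken by $m+n-2$. At this rank they found extreme PPT states with finitely many product vectors in the kernel and none in the range, and they expected such states in all dimensions. The UPB description, however, fails already for $3\times4$ \cite{CD13}. The thesis \cite{Sk} ends by asking for an explanation of these findings, and expresses doubt that its main theorem has a direct generalization.

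This paper gives a generalization, in three parts.
\begin{itemize}
\item In all dimensions, a state of rank $m+n-2$ with an isolated product vector in its kernel is either distillable from one copy or PPT. The PPT ones are the solutions of one commutator equation. An orthogonal basis of Slater determinants takes the place of the orthogonal UPB.
\item In all dimensions $m,n\geq3$, a generic set of $m+n$ weighted points in real projective space gives an explicit extreme PPT state with the properties observed in \cite{LMS}.
\item For $m\geq4$ the construction can be reversed. A real extreme state that satisfies one rank condition comes from such a set of points, where a complex pair or a multiple point is also allowed, and the points can be recovered from the state.
\end{itemize}

The classification in closed form is not complete. The third part concerns real states, and its rank condition can hold only if $n\geq m(m-1)/2$. For the other states of the first part, I obtain the commutator equation but do not solve it.

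The closest earlier work is \cite{CD13}. It constructs extreme states of rank $m+n-2$ in all dimensions, but the general family there has a degenerate kernel, and the family with a transverse kernel has $m=3$. It also shows that a PPT state of this rank with a transverse kernel has a partial transpose of the same rank. For rank four, the alternative ``distillable or PPT'' is due to \cite{CD16}. It does not hold for all ranks, since bound entanglement with negative partial transpose exists \cite{Fa}. The use of a linear relation between points, with one negative weight, comes from work on sums of squares \cite{Bl,BSV}. Other borrowed ideas are credited where they appear.

Section \ref{sec:kernel} fixes the language and Section \ref{sec:outline} outlines the argument. The proofs occupy Sections \ref{sec:normal}--\ref{sec:converse}, and the main theorem is stated in Section \ref{sec:main}.

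\section{Product vectors in the kernel}\label{sec:kernel}

Let $U=\C^m$ and $V=\C^n$, where $m,n\geq3$. States are not normalized, and inner products are antilinear in the first argument. Two states are \textbf{locally equivalent} if they differ by a congruence with an invertible product operator. A PPT state is \textbf{extreme} if it is not a sum of two non-proportional PPT states.

A state $\rho$ of rank $r$ can be written as $B^*B$, with $B$ mapping $U\otimes V$ onto an $r$-dimensional Hilbert space $E$. We write $B(a,b)$ for $B(a\otimes b)$. The partial transpose $\rho^{T_1}$ defines the Hermitian form
\begin{equation}\label{eq:X}
X(\bar a\otimes b,\bar a'\otimes b')=\ip{B(a',b)}{B(a,b')}.
\end{equation}
If $X$ is negative on a vector of Schmidt rank two, then $\rho$ is distillable \cite{HHH}. Otherwise we call $\rho$ \textbf{one-copy undistillable}. Every PPT state is of the second kind.

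From now on $r=m+n-2$. This is the dimension of the Segre variety of product vectors, whose degree is
\[
\delta=\binom{m+n-2}{m-1}.
\]
Hence $\ker\rho$ always contains a product vector. We count product vectors up to scale, and call one \textbf{isolated} if it is an isolated point of the intersection of $\ker\rho$ with the Segre variety. Following \cite{CD13}, we call $\rho$ \textbf{good} if its kernel contains exactly $\delta$ product vectors. By Bezout's theorem the intersection is then transverse. In other words, $E=B(a,V)\oplus B(U,b)$ at each of these vectors $a\otimes b$.

\begin{lemma}\label{lem:bezout}
Suppose that $r$ linear forms on $U\otimes V$ have $\delta$ common zeros on the Segre variety at which their differentials are independent. Then they have no other common zeros there, and every linear form that vanishes at these $\delta$ points lies in their span.
\end{lemma}
\begin{proof}
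The degrees of the irreducible components of a linear section add up to at most $\delta$ \cite[Example 12.3.1]{Fu}. This gives the first claim. The homogeneous coordinate ring of the Segre variety is Cohen--Macaulay, so the $r$ forms are a regular sequence and the quotient ring has no embedded primes. The quotient is reduced at the $\delta$ points, hence reduced. So the forms generate the ideal of the points.
\end{proof}

In particular, the kernel of a good state is spanned by its product vectors. The next fact is standard for PPT states \cite{Sk}, but less is needed.

\begin{lemma}\label{lem:orth}
If $\rho$ is one-copy undistillable and $B(a,b)=0$, then $B(a,V)\perp B(U,b)$. This orthogonality says exactly that $\bar a\otimes b\in\ker X$.
\end{lemma}
\begin{proof}
The form $X$ vanishes on $\bar a\otimes b$. It is nonnegative on $s\,\bar a\otimes b+\bar a'\otimes b'$ for all $s\in\C$. Hence $X(\bar a\otimes b,\bar a'\otimes b')=0$ for all $a',b'$, and \eqref{eq:X} gives both claims.
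\end{proof}

\section{Outline of the proof}\label{sec:outline}
\begin{enumerate}[1.]
\item An isolated product vector in the kernel splits $E$ into two orthogonal parts. The corresponding Schur complement of $X$ is nonnegative on product vectors and has trace zero. So it vanishes, and $\rho$ is PPT.
\item For a good state, the $\delta$ splittings give a basis of $\Lambda^{m-1}E$. It is orthogonal exactly when $\rho$ is PPT.
\item Weighted points give states of rank $m+n-2$. Their kernel vectors are counted by the bounded regions of a hyperplane arrangement, and their extremality is decided by cross-ratios.
\item Conversely, the operators found in step 1 can be enlarged to commuting self-adjoint operators on a Lorentzian space of dimension $m+n$. The Jacobi identity removes the obstructions one after another. The joint spectrum is the required set of points.
\end{enumerate}

\section{A normal form at one product vector}\label{sec:normal}

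Let $P$ and $Q$ be Hilbert spaces of dimensions $m-1$ and $n-1$. Let $u\mapsto A_u\in\mathrm{End}(Q)$ and $v\mapsto D_v\in\mathrm{End}(P)$ be linear maps on $P$ and $Q$, respectively. Put $U=\C a\oplus P$, $V=\C b\oplus Q$, $E=Q\oplus P$, and
\begin{equation}\label{eq:normal}
B(\alpha a+u,\beta b+v)=(\alpha v+A_uv,\ \beta u+D_vu).
\end{equation}
The resulting state has rank $m+n-2$, and $a\otimes b$ is a transverse, hence isolated, product vector in its kernel.

\begin{proposition}\label{prop:normal}
Let $\rho$ have rank $m+n-2$ and an isolated product vector $a\otimes b$ in its kernel. The following conditions are equivalent.
\begin{enumerate}[(i)]
\item $\rho$ is one-copy undistillable.
\item $\rho$ is PPT, and $\rho^{T_1}$ has rank $m+n-2$.
\item $\rho$ is locally equivalent to a state \eqref{eq:normal} such that
\begin{equation}\label{eq:comm}
\ip{v}{[A_{u'}^*,A_u]v'}+\ip{u'}{[D_v^*,D_{v'}]u}=0
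\end{equation}
for all $u,u'\in P$ and $v,v'\in Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first compute $X$ for an arbitrary state \eqref{eq:normal}. By Lemma \ref{lem:orth}, $\bar a\otimes b\in\ker X$. By \eqref{eq:X}, the spaces $\bar a\otimes Q$ and $\bar P\otimes b$ are $X$-orthogonal, and $X$ is positive definite on each. Their sum $\mathcal T$ has dimension $m+n-2$. We also have
\[
X(\bar a\otimes v',\bar u\otimes v)=\ip{v'}{A_u^*v},\qquad
X(\bar u'\otimes b,\bar u\otimes v)=\ip{D_v^*u}{u'}.
\]
Therefore the vector
\[
\psi(u,v)=\bar u\otimes v-\bar a\otimes A_u^*v-\overline{D_v^*u}\otimes b
\]
is $X$-orthogonal to $\mathcal T$. It depends linearly on $\bar u\otimes v$, and
\begin{align*}
X(\psi(u,v),\psi(u',v'))={}&\ip{A_{u'}v}{A_uv'}+\ip{D_vu'}{D_{v'}u}\\
&-\ip{A_u^*v}{A_{u'}^*v'}-\ip{D_{v'}^*u'}{D_v^*u}.
\end{align*}
This is the left side of \eqref{eq:comm}. Call this Hermitian form on $\bar P\otimes Q$ the form $Y$. The vectors $\psi(u,v)$, together with $\mathcal T$ and $\bar a\otimes b$, span the whole space. So $Y=0$ implies that $X$ is positive semidefinite of rank $m+n-2$. This proves (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is clear.

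Assume (i). Since $a\otimes b$ is isolated, the kernels of $B(a,\cdot)$ and $B(\cdot,b)$ are $\C b$ and $\C a$. By Lemma \ref{lem:orth} and a dimension count, $E$ is the orthogonal sum of $B(a,V)$ and $B(U,b)$. Choose complements $P$ of $a$ and $Q$ of $b$. Identify them with these two summands by $u\mapsto B(u,b)$ and $v\mapsto B(a,v)$. Then $B$ has the form \eqref{eq:normal}.

Put $u_1=D_v^*u$ and $v_1=A_u^*v$. For real $s\neq0$, the vector
\[
\bar u\otimes v+(s\bar a-\bar u_1)\otimes(b-s^{-1}v_1)
=\psi(u,v)+s\,\bar a\otimes b+s^{-1}\bar u_1\otimes v_1
\]
has Schmidt rank at most two, so $X$ is nonnegative on it. The middle term on the right lies in $\ker X$. Letting $s\to\infty$, we see that $Y$ is nonnegative on product vectors. On the other hand, $Y$ has trace zero, because commutators are traceless. Every unit product vector belongs to an orthonormal product basis, so $Y$ vanishes on all product vectors. By polarization in each factor, $Y=0$.
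\end{proof}

\section{An orthogonal basis of Slater determinants}\label{sec:slater}

Let $\rho$ be good, with kernel vectors $a_z\otimes b_z$ for $z=1,\dots,\delta$. Let $s_z\in\Lambda^{m-1}E$ be the exterior product of a basis of $B(U,b_z)$. Notice that $\dim\Lambda^{m-1}E=\delta$.

\begin{proposition}\label{prop:slater}
The vectors $s_z$ form a basis of $\Lambda^{m-1}E$. This basis is orthogonal if and only if $\rho$ is PPT.
\end{proposition}
\begin{proof}
Let $t_z\in\Lambda^{n-1}E$ be the exterior product of a basis of $B(a_z,V)$. Transversality gives $s_z\wedge t_z\neq0$. For $z\neq z'$ we have $B(a_{z'},b_z)\neq0$. Indeed, otherwise $a_{z'}$ would be proportional to $a_z$, and then $b_{z'}$ to $b_z$. This nonzero vector lies in both $B(U,b_z)$ and $B(a_{z'},V)$, so $s_z\wedge t_{z'}=0$. Thus $(s_z)$ and $(t_z)$ are dual bases, up to scale.

The basis $(s_z)$ is therefore orthogonal exactly when each functional $\ip{s_z}{\cdot}$ is proportional to $\,\cdot\wedge t_z$. This means that
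\begin{equation}\label{eq:allorth}
B(a_z,V)=B(U,b_z)^\perp\qquad\text{for all }z.
\end{equation}
If $\rho$ is PPT, then \eqref{eq:allorth} follows from Lemma \ref{lem:orth}.

For the converse we use a counting argument of the kind found in \cite{CD13}. Assume \eqref{eq:allorth}. All the linear forms $X(\phi,\cdot)$ vanish at the $\delta$ points $\bar a_z\otimes b_z$. At each of these points the state has the form \eqref{eq:normal}, so $X$ is positive definite on the corresponding $r$-dimensional space $\mathcal T$. Hence $r$ generic forms $X(\phi,\cdot)$ have independent differentials at all $\delta$ points. By Lemma \ref{lem:bezout} they span all the others. So $X$ has rank $r$. Since it is positive definite on a subspace of dimension $r$, it is positive semidefinite.
\end{proof}

\section{States built from weighted points}\label{sec:points}

In this section and the next, $U$ and $V$ denote real spaces, and states act on their complexifications.

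\begin{definition}\label{def:model}
A \textbf{Lorentzian model} consists of a commutative real unital algebra $\A$ of dimension $N=m+n$, a linear functional $\lambda$ on $\A$, and a subspace $U\subset\A$ of dimension $m$. We require that $\lambda(1)=0$ and that the form $\lambda(\phi\phi')$ is nondegenerate, with exactly one negative square. We put $V=U^\perp$ and define, on real vectors,
\begin{equation}\label{eq:model}
\ip{a\otimes b}{\rho\,(a'\otimes b')}=\lambda(aba'b').
\end{equation}
\end{definition}

The products $ab$ lie in $1^\perp$. Since $1$ is a null vector of a Lorentzian form, that form is positive semidefinite on $1^\perp$, with radical $\R1$. So $\rho\geq0$, and its rank is at most $N-2$. Formula \eqref{eq:model} is symmetric in $a$ and $a'$. Hence $\rho^{T_1}=\rho$, and $\rho$ is PPT.

The basic example is $\A=\R^N$ with pointwise multiplication. Take $x_1,\dots,x_N\in\R^m$, and weights
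\[
w_1,\dots,w_{N-1}>0,\qquad w_N=-(w_1+\dots+w_{N-1}).
\]
Let $\lambda(\phi)=\sum_kw_k\phi_k$, and let $U$ consist of the vectors $(\ip{x_k}{\xi})_k$ with $\xi\in\R^m$. A basis of $V$ gives vectors $y_1,\dots,y_N\in\R^n$, which form the Gale transform of the $x_k$ \cite{EP}. Then
\begin{equation}\label{eq:gale}
\rho=\sum_{k=1}^Nw_k\,|x_k\otimes y_k\rangle\langle x_k\otimes y_k|,
\qquad\text{where}\quad\sum_{k=1}^Nw_k\,x_k\otimes y_k=0 .
\end{equation}
Only the last coefficient is negative. Rescaling the $x_k$ does not change $\rho$, so the data are $N$ weighted points of real projective space.

We say that the points are in \textbf{general position} if any $m$ of the $x_k$ are independent. Then any $m$ coordinates are independent on $U$, and any $n$ coordinates are independent on $V$.

\begin{proposition}\label{prop:good}
For points in general position, the state \eqref{eq:gale} has rank $m+n-2$ and is good. The product vectors in its kernel are real and can be written as $a\otimes a^{-1}$, with $a\in U$ invertible in $\R^N$.
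\end{proposition}
\begin{proof}
Suppose that $\phi\in\R^N$ is orthogonal to all products $ab$. Then $\phi U\subset V^\perp=U$. If $\phi$ is not constant, it follows that $U$ is the direct sum of its projections onto two complementary nonempty sets of coordinates. If these sets have sizes $j$ and $N-j$, we get $m=\min(j,m)+\min(N-j,m)$, which is false. So the products span $1^\perp$, and the rank is $N-2$.

To find the kernel vectors we use the critical points studied by Varchenko \cite{Va}. In the affine chart $a_N=1$ of $U$, the equations $a_k=0$ with $k<N$ define $N-1$ hyperplanes in general position in $\R^{m-1}$. Such an arrangement has $\binom{N-2}{m-1}=\delta$ bounded regions. The function $\sum_kw_k\log|a_k|$ tends to $-\infty$ on the boundary of each bounded region, so it has a maximum inside. It is invariant under scaling of $a$, because $\sum_kw_k=0$. At a maximum we therefore have
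\[
\sum_kw_ku_k/a_k=0\qquad\text{for all }u\in U.
\]
This says that $b=a^{-1}$ lies in $V$. As $ab=1$ spans the radical, $a\otimes b\in\ker\rho$.

Both $a$ and $b$ are invertible, so $B(a,\cdot)$ and $B(\cdot,b)$ have one-dimensional kernels. By Lemma \ref{lem:orth} their images are orthogonal, so these $\delta$ points are transverse. Lemma \ref{lem:bezout} shows that there are no others.
\end{proof}

Let $I$ be a set of four indices and $J$ a disjoint set of $m-2$ indices. Projecting from the points indexed by $J$ sends the points indexed by $I$ to four points of a projective line. Consider the following condition.
\begin{quote}
(G)\quad For every $I$, there are two choices of $J$ that give different cross-ratios.
\end{quote}
Generic points satisfy (G). To see this, replace one index of $J$ by an index $j\notin I\cup J$, which is possible as $m,n\geq3$. The new cross-ratio is a nonconstant rational function of $x_j$, while the old one does not depend on $x_j$.

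\begin{proposition}\label{prop:extreme}
If the points are in general position and satisfy \textnormal{(G)}, then the state \eqref{eq:gale} is extreme and entangled, and its range contains no product vector.
\end{proposition}
\begin{proof}
Let $\rho=\sigma+\sigma'$ with both summands PPT. Since $\rho=\rho^{T_1}$, both $\sigma$ and $\sigma^{T_1}$ vanish on $\ker\rho$. So $\sigma$ is given by a Hermitian form $\sum_{k,l}M_{kl}\bar\phi_k\phi'_l$ in the variables $\phi_k=w_ka_kb_k$. These range over the hyperplane $H=\{\sum_k\phi_k=0\}$.

Split the indices into sets $I,J,J'$ of sizes $4$, $m-2$ and $n-2$. Let $U_J\subset U$ and $V_{J'}\subset V$ be the planes of vectors that vanish on $J$ and on $J'$, respectively. Products of their elements are supported on $I$. On $I$, the elements of $U_J$ have the form $a_k=\alpha_kc(t_k)$. Here $\alpha_k\neq0$, the numbers $t_k$ are distinct and represent the four projected points, and $c$ is a polynomial of degree at most one. Put
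\[
\gamma_k=\prod_{l\in I\setminus\{k\}}(t_k-t_l)^{-1}.
\]
We have $\sum_k\gamma_kt_k^j=0$ for $j\leq2$. So orthogonality of $U_J$ and $V_{J'}$ gives $w_k\alpha_kb_k=\gamma_kd(t_k)$, with $d$ another polynomial of degree at most one. Thus $\phi_k=\gamma_k(cd)(t_k)$.

The restriction of $\sigma$ to $U_J\otimes V_{J'}$ is therefore a form on quadratic polynomials, with matrix
\[
h_{ij}=\sum_{k,l\in I}M_{kl}\gamma_k\gamma_lt_k^it_l^j,\qquad 0\leq i,j\leq2 .
\]
The vector $1\otimes t-t\otimes1$ lies in $\ker\rho$, hence in $\ker\sigma^{T_1}$. By \eqref{eq:X} this gives $h_{i+1,j}=h_{i,j+1}$ for $i,j\in\{0,1\}$. So $h$ is real, and $h_{02}+h_{20}=2h_{11}$.

The first fact says that $\mathrm{Im}\,M$ vanishes, as a form, on the vectors of $H$ supported on $I$. Any two differences of coordinate vectors are supported on a common $I$, so $\mathrm{Im}\,M$ vanishes on $H$. We may thus take $M$ real and symmetric. Write $I=\{1,2,3,4\}$ and $t_{kl}=t_k-t_l$. The second fact reads $\sum_{k<l}M_{kl}\gamma_k\gamma_lt_{kl}^2=0$. After clearing denominators it becomes
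\[
t_{12}t_{34}(M_{12}+M_{34})-t_{13}t_{24}(M_{13}+M_{24})+t_{14}t_{23}(M_{14}+M_{23})=0 .
\]
The three coefficients add up to zero, and their ratio is determined by the cross-ratio and determines it. By (G) we get two independent relations, so
\[
M_{12}+M_{34}=M_{13}+M_{24}=M_{14}+M_{23}.
\]
This holds for every $I$. Hence $\theta_k=(M_{kl}+M_{kj}-M_{lj})/2$ does not depend on the choice of distinct $l,j\neq k$, and $M_{kl}=\theta_k+\theta_l$ for $k\neq l$.

The matrix $(\theta_k+\theta_l)$ defines the zero form on $H$. So $\sigma=\sum_k\mu_k|\phi_k|^2$ for some real $\mu_k$. The kernel vectors $a\otimes a^{-1}$ correspond to $\phi=w$, so $\sum_k\mu_kw_k\phi_k=0$ on $H$. Thus $\mu_kw_k$ is constant, and $\sigma$ is proportional to $\rho$.

So $\rho$ is extreme. Having rank greater than one, it is entangled. Finally, suppose that $x\otimes y$ lies in the range of $\rho$. The kernel is spanned by real product vectors, so $\bar x\otimes y$ also lies in the range of $\rho=\rho^{T_1}$. A small multiple of the projection onto $x\otimes y$ could then be subtracted without leaving the PPT cone, which is impossible.
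\end{proof}

\section{Reconstruction of the points from the state}\label{sec:converse}

We call a state \textbf{real} if its matrix is real and $\rho=\rho^{T_1}$. Such a state is PPT. Let $\rho$ be real of rank $m+n-2$, and let $a\otimes b$ be a real isolated product vector in its kernel. For each $v\in V$, the form
\[
(u,u')\mapsto\ip{u\otimes b}{\rho\,(u'\otimes v)}
\]
is symmetric and descends to $U/\R a$.

\begin{definition}
The vector $a\otimes b$ is \textbf{complete} if these forms span all symmetric forms on $U/\R a$.
\end{definition}

The normal form \eqref{eq:normal} can now be taken over $\R$. The identity $\rho=\rho^{T_1}$ makes all $A_u$ and $D_v$ symmetric. Completeness says that the identity and the operators $D_v$ span all symmetric operators on $P$.

Throughout the section $m\geq4$, so that $p=\dim P\geq3$. We identify $P$ with its dual.

\subsection{Three lemmas from multilinear algebra}

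We use the de Rham--Saito lemma \cite{Sa} in two special cases. Let $\eta$ be a $j$-form on $P$ whose coefficients are polynomials in $x,y\in P$.
\begin{enumerate}[(S1)]
\item If $j<p$ and $x\wedge\eta=0$, then $\eta=x\wedge\eta_1$.
\item If $j<p-1$ and $x\wedge y\wedge\eta=0$, then $\eta=x\wedge\eta_1+y\wedge\eta_2$.
\end{enumerate}
In both cases the $\eta_i$ have polynomial coefficients.

For a linear map $T:P\to\Lambda^2P$ and a symmetric operator $\sigma$, put
\[
d_\sigma T=\sum_i\epsilon_i\wedge T(\sigma\epsilon_i)\in\Lambda^3P,
\]
where $(\epsilon_i)$ is an orthonormal basis. For $\sigma=xx^T$ this equals $x\wedge T(x)$. A symmetric trilinear form $c$ on $P$ is also viewed as a map $(x,y)\mapsto c(x,y)\in P$.

\begin{lemma}\label{lem:cartan}
Let $F(x,y)\in\Lambda^2P$ be quadratic in $x$ and linear in $y$. Suppose that
\[
y\wedge F(x,y)+x\wedge F(y,x)=0,\qquad\sum_i\epsilon_i\wedge F(x,\epsilon_i)=0 .
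\]
Then $F(x,y)=x\wedge c(x,y)+y\wedge h(x)$, with $c$ a symmetric trilinear form and $h$ a quadratic map. Both $c$ and $h$ are unique.
\end{lemma}
\begin{proof}
Put $G(x,y)=y\wedge F(x,y)$, so that $G(x,y)=-G(y,x)$. We claim that $G=y\wedge x\wedge c_1(x,y)$ for a bilinear map $c_1$. If $p\geq4$, this follows from (S2), because $x\wedge y\wedge F=0$. If $p=3$, then $G$ is a scalar biquadratic form that vanishes when $x$ and $y$ are parallel. It then lies in the prime ideal generated by the coordinates of $x\wedge y$, which gives the claim.

Since $G$ is antisymmetric, we may take $c_1(x,y)=c_1(y,x)$. By (S1), $F=x\wedge c_1(x,y)+y\wedge h_1(x)$. The second hypothesis now gives $x\wedge\sum_i\epsilon_i\wedge c_1(x,\epsilon_i)=0$. By (S1) the sum equals $x\wedge\mu$ for a fixed $\mu\in P$. That is,
\[
\ip{c_1(x,y)}{z}-\ip{c_1(x,z)}{y}=\ip xy\ip\mu z-\ip xz\ip\mu y .
\]
Therefore $c(x,y)=c_1(x,y)+\ip\mu yx+\ip\mu xy$ is totally symmetric. The difference $x\wedge(c-c_1)$ can be absorbed in the term $y\wedge h$.

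For uniqueness, let $F=0$. Then $x\wedge y\wedge c(x,y)=0$. So $c(x,y,z)=0$ whenever $z$ is orthogonal to $x$ and $y$, first for independent $x,y$ and then by continuity for $x=y$. The odd function $c(x,x,x)$ is thus constant on the unit sphere. Hence $c=0$, and then $h=0$.
\end{proof}

The next lemma is Schouten's criterion for conformal flatness.

\begin{lemma}\label{lem:weyl}
Let $R$ be a four-linear form on $P$ that is skew in its first two and in its last two arguments, and satisfies the first Bianchi identity. If $R$ vanishes on all orthonormal quadruples, then there is a unique symmetric form $g$ such that
\begin{multline}\label{eq:KN}
R(u,u',x,x')=\ip{u'}{x}g(u,x')+\ip{u}{x'}g(u',x)\\
-\ip ux\,g(u',x')-\ip{u'}{x'}g(u,x).
\end{multline}
\end{lemma}
\begin{proof}
For $p\geq3$, the space of algebraic curvature tensors is the direct sum of the tensors \eqref{eq:KN}, which determine $g$, and the Weyl tensors. The Weyl tensors vanish for $p=3$ and form an irreducible $O(p)$-module for $p\geq4$ \cite[Section 1.G]{Be}. The tensors that satisfy the hypothesis form a submodule containing \eqref{eq:KN}. For $p\geq4$ this submodule is proper, so it contains no nonzero Weyl tensor.
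\end{proof}

\begin{lemma}\label{lem:last}
A linear map $T:P\to\Lambda^2P$ with $x\wedge T(x)=0$ for all $x$ has the form $T(x)=x\wedge\kappa$, for a unique $\kappa\in P$. A two-form $\eta$ with $x\wedge\eta=0$ for all $x$ is zero.
\end{lemma}
\begin{proof}
Both statements follow from (S1), as $2<p$.
\end{proof}

\subsection{A commuting extension}

Let $W=\R e\oplus P\oplus Q\oplus\R f$. Extend the inner products of $P$ and $Q$ by declaring $P$, $Q$ and the plane of $e,f$ mutually orthogonal, with
\[
\ip ee=\ip ff=0,\qquad\ip ef=1.
\]
This form is Lorentzian, and $\dim W=m+n$. Define $S(u,x)\in Q$ by $\ip{S(u,x)}{v}=\ip{D_vu}{x}$.

Choose a symmetric trilinear form $c$ on $P$, a linear map $h:P\to Q$, a symmetric operator $g$ on $P$ and a linear form $k$ on $P$. For $u,x\in P$ and $v\in Q$ put
\begin{equation}\label{eq:L}
\begin{aligned}
L_ue&=u,\\
L_ux&=\ip ux f+S(u,x)+c(u,x)+\ip{gu}{x}e,\\
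L_uv&=D_vu+A_uv+\ip{hu}{v}e,\\
L_uf&=gu+hu+k(u)e .
\end{aligned}
\end{equation}
Each $L_u$ is self-adjoint.

\begin{proposition}\label{prop:commute}
If $m\geq4$ and $a\otimes b$ is complete, there is exactly one choice of $c,h,g,k$ for which the operators $L_u$ commute.
\end{proposition}

The argument is modelled on the classical derivation of the Codazzi equations from the Gauss equations \cite{Al}.

\begin{proof}
For $y,y'\in W$, let $\Omega(y,y')$ be the two-form on $P$ given by
\[
\Omega(y,y')(u,u')=\ip{[L_u,L_{u'}]y}{y'}=\ip{L_{u'}y}{L_uy'}-\ip{L_uy}{L_{u'}y'} .
\]
It is skew in $y,y'$. For all choices of $c,h,g,k$ we have $\Omega(e,\cdot)=0$, because $L_uu'=L_{u'}u$. We also have $\Omega(Q,Q)=0$, which is precisely equation \eqref{eq:comm}. The Jacobi identity gives
\begin{equation}\label{eq:jacobi}
\sum_i\epsilon_i\wedge\bigl(\Omega(L_{\epsilon_i}y,y')+\Omega(L_{\epsilon_i}y',y)\bigr)=0 .
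\end{equation}
For $y=e$ this becomes
\begin{equation}\label{eq:bianchi}
\sum_i\epsilon_i\wedge\Omega(\epsilon_i,y')=0 .
\end{equation}
We remove the remaining components of $\Omega$ in three steps. In each step, the unknowns of that step start at zero.

\emph{Step 1: the component $\Omega(P,Q)$.} Put $T_v(x)=\Omega(x,v)$. Equation \eqref{eq:bianchi}, and equation \eqref{eq:jacobi} with $y=v$ and $y'=v'$, read
\[
d_{1}T_v=0,\qquad d_{D_v}T_{v'}+d_{D_{v'}}T_v=0 .
\]
By completeness, there is a linear map $\sigma\mapsto v(\sigma)$ from symmetric operators to $Q$ such that $v(1)=0$ and $D_{v(\sigma)}-\sigma$ is a multiple of the identity. Its image is a complement of $Q_0=\{v:D_v\in\R1\}$.

For $v\in Q_0$, the two identities give $x\wedge T_v(x)=0$ for all $x$. So $T_v(x)=x\wedge\kappa_v$, by Lemma \ref{lem:last}. On the complement, $F(x,y)=T_{v(xx^T)}(y)$ satisfies both hypotheses of Lemma \ref{lem:cartan}.

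By \eqref{eq:L}, the component $T_v(y)$ does not depend on $g$ or $k$. The unknowns $c$ and $h$ add to it the two-form
\[
(u,u')\mapsto c(u',y,D_vu)-c(u,y,D_vu')+\bigl((h^Tv)\wedge y\bigr)(u,u').
\]
The part containing $c$ vanishes for $v\in Q_0$, and equals $x\wedge c(x,y)$ for $v=v(xx^T)$. Lemmas \ref{lem:cartan} and \ref{lem:last} therefore give unique $c$ and $h$ with $\Omega(P,Q)=0$.

\emph{Step 2: the components $\Omega(P,P)$ and $\Omega(f,Q)$.} Equation \eqref{eq:jacobi} with $y=v$ and $y'=x$ now reads
\begin{equation}\label{eq:step2}
\sum_i\epsilon_i\wedge\Omega(D_v\epsilon_i,x)+x\wedge\Omega(f,v)=0 .
\end{equation}
Take $v=v(yy^T)$ and use \eqref{eq:bianchi}. We get $y\wedge\Omega(y,x)=-x\wedge\Omega(f,v)$. If $x,y,u,u'$ are orthonormal, evaluation on $(y,u,u')$ gives $\Omega(y,x)(u,u')=0$. So Lemma \ref{lem:weyl} applies to $\Omega(x,x')(u,u')$, whose first Bianchi identity is \eqref{eq:bianchi}.

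The unknown $g$ adds exactly the right side of \eqref{eq:KN} to this tensor, and $k$ does not enter. Hence a unique $g$ makes $\Omega(P,P)=0$. For this $g$, equation \eqref{eq:step2} gives $x\wedge\Omega(f,v)=0$ for all $x$. So $\Omega(f,Q)=0$ as well.

\emph{Step 3: the component $\Omega(f,P)$.} Equation \eqref{eq:jacobi} with $y=y'=x$ reduces to $x\wedge\Omega(f,x)=0$. So $\Omega(f,x)=x\wedge\kappa$. The unknown $k$ adds $x\wedge k$ to this component and changes no other. A unique $k$ therefore makes $\Omega=0$.
\end{proof}

\begin{proposition}\label{prop:converse}
Let $m\geq4$. Let $\rho$ be a real extreme state of rank $m+n-2$ whose kernel contains a real, isolated, complete product vector $a\otimes b$. Then $\rho$ is given by a Lorentzian model that is generated by $U$ as an algebra, and in which $a=b=1$. This model is unique up to isomorphism.
\end{proposition}
\begin{proof}
Take the commuting operators of Proposition \ref{prop:commute}. Let $\A$ be the unital algebra they generate. Embed $U$ in $\A$ by $\alpha a+u\mapsto\alpha+L_u$. Identify $V$ with $\R e\oplus Q$ by $b\mapsto e$. This is the orthogonal complement of $Ue=\R e\oplus P$. Comparing \eqref{eq:L} with \eqref{eq:normal}, we find
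\begin{equation}\label{eq:BL}
(\alpha+L_u)(\beta e+v)\equiv B(\alpha a+u,\beta b+v)\pmod{\R e},
\end{equation}
under the isometry $E=e^\perp/\R e$.

We claim that $\A e=W$. The space $Z=(\A e)^\perp$ is invariant and contained in $\R e\oplus Q$. It does not contain $e$, since $\ip{e}{L_u^2e}=\ip uu$. So the form is positive definite on $Z$. If $Z\neq0$, it contains a common eigenvector $y$ of the $L_u$, and $y$ defines a nonzero element of $E$. By \eqref{eq:BL},
\[
\ip{y}{B(a',b')}=\chi(a')\ip{y}{b'}
\]
for a linear form $\chi$. So the range of $\rho=\rho^{T_1}$ contains a real product vector. This contradicts extremality, and the claim follows.

As $\A$ is commutative, $\phi\mapsto\phi e$ is therefore a bijection from $\A$ to $W$. With $\lambda(\phi)=\ip{\phi e}{e}$ we have $\lambda(\phi\phi')=\ip{\phi e}{\phi'e}$ and $\lambda(1)=0$. Equation \eqref{eq:BL} gives \eqref{eq:model}.

Conversely, take any model of $\rho$ with $a=b=1$. Put $e=1$, and let $f$ be the null vector orthogonal to $P$ and $Q$ with $\ip ef=1$. Multiplication by $u\in P$ then has the form \eqref{eq:L} for some $c,h,g,k$. These are unique by Proposition \ref{prop:commute}, and they determine the algebra generated by $U$.
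\end{proof}

\begin{remark}\label{rem:types}
The local factors of $\A$ are orthogonal, and each factor other than $\R$ contributes a negative square. So at most one factor differs from $\R$. If none does, $\rho$ has the form \eqref{eq:gale}. Otherwise $\A$ has one factor $\C$, which is a conjugate pair of points, or one non-reduced factor, which is a multiple point.
\end{remark}

\begin{proposition}\label{prop:complete}
Suppose that $x_1,\dots,x_N$ are in general position and lie on no quadric. Then every product vector in the kernel of the state \eqref{eq:gale} is complete.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:good} the vector is $a\otimes a^{-1}$. Replacing $(U,V)$ by $(a^{-1}U,aV)$, we may assume $a=b=1$. The forms in question are then $\lambda(uu'v)$ with $v\in V$. Let $q\in\mathrm{Sym}^2U$ be annihilated by all of them. As a function on the $N$ points, $q$ lies in $V^\perp=U$, so it agrees with $a\cdot u$ for some $u\in U$. No quadric contains the points, so $q=a\cdot u$ in $\mathrm{Sym}^2U$. The annihilator of the forms is thus exactly $a\cdot U$, which is the assertion.
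\end{proof}

\section{The main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $m,n\geq3$.
\begin{enumerate}[(a)]
\item A state of rank $m+n-2$ on $\C^m\otimes\C^n$ with an isolated product vector in its kernel is either distillable from one copy or PPT. Up to local equivalence, the PPT ones are exactly the states \eqref{eq:normal} that satisfy \eqref{eq:comm}. A good state is PPT if and only if the basis of Slater determinants defined by its kernel is orthogonal.
\item For generic real points $x_1,\dots,x_{m+n}$ and all weights as in Section \ref{sec:points}, formula \eqref{eq:gale} defines an extreme PPT entangled state of rank $m+n-2$. Its kernel contains exactly $\binom{m+n-2}{m-1}$ product vectors, and its range contains none.
\item Let $m\geq4$. Every real extreme state of rank $m+n-2$ with a real, isolated, complete product vector in its kernel is given by a Lorentzian model. For $n\geq m(m-1)/2$, the generic states in \textnormal{(b)} satisfy this hypothesis. Two of them are related by a real local transformation if and only if their points are projectively equivalent, up to order, with proportional weights. They form a family with $mn-1$ parameters.
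\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is Propositions \ref{prop:normal} and \ref{prop:slater}. Part (b) is Propositions \ref{prop:good} and \ref{prop:extreme}. The first statement of (c) is Proposition \ref{prop:converse}.

If $n\geq m(m-1)/2$, then $N\geq m(m+1)/2$. So $N$ generic points lie on no quadric, and Proposition \ref{prop:complete} applies. Suppose that two such states are related by a real local transformation. Choose corresponding product vectors in their kernels. By Proposition \ref{prop:good}, both models can be normalized so that $a=b=1$, at the cost of rescaling the $x_k$ and multiplying $\lambda$ by a positive number. Both algebras are generated by $U$, as the points are distinct. The uniqueness in Proposition \ref{prop:converse} now identifies the two weighted sets of points. The reverse implication is clear from \eqref{eq:gale}.

Finally, the points have $(m+n)(m-1)-(m^2-1)=(m-1)(n-1)$ projective invariants, and the weights have $m+n-2$ independent ratios. The total is $mn-1$.
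\end{proof}

\section*{Conclusion}

At rank $m+n-2$, one isolated product vector in the kernel is enough to exclude bound entanglement with negative partial transpose, and to reduce the PPT condition to equation \eqref{eq:comm}. The UPB of the two-qutrit theorem has two successors in higher dimensions. Its orthogonality survives as the orthogonality of Slater determinants. Its role as a list of parameters passes to a set of $m+n$ weighted points, which gives extreme states of the kind observed in \cite{LMS} in every dimension.

The reconstruction of the points leaves three cases open: states that are not real, systems with nearly equal local dimensions, and $m=3$. In the last case there are no three-forms on $P$, so the Jacobi identity gives nothing. For real states, equation \eqref{eq:comm} then asks for two symmetric matrices with a commutator of rank at most two. This condition also occurs in Barth's description of rank two vector bundles on the projective plane \cite{Ba}, which suggests that vector bundles may be needed for a complete classification.

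\end{document}
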